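# Asymptotic safety under perturbative control for a gauged chiral Yukawa system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct anomaly-free chiral gauge theories with gauge group $SU(N_c)\otimes SU(N_L)$ and a single Higgs multiplet that have an interacting ultraviolet fixed point in all couplings. The fixed point is parametrically weakly coupled at large $N$, persists to every loop order and has a stable potential. In one example, colour is not asymptotically free and there is only one relevant direction, so the vacuum expectation value (vev) determines the Higgs, top and W masses. In a second example, neither gauge factor is asymptotically free and there are two relevant directions. Critical exponents and mass ratios are given in closed form. We also prove that the ungauged system has no admissible interacting fixed point at next-to-leading order in the derivative expansion, for any potential.

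## 1. Introduction

A quantum field theory is asymptotically safe if its couplings approach an interacting fixed point in the ultraviolet (UV). Such a fixed point would cure the triviality of the Higgs sector. If it has few relevant directions, it also turns particle masses into predictions.

Scherer, Gies and Rechenberger proposed a fixed point of this kind for a chiral Yukawa system with $N_L$ left-handed fermions [1,2]. At leading order in the derivative expansion and for $N_L=10$, they found one relevant direction, with exponent $\Theta=1.056$, and predicted toy Higgs and top masses. They left two questions open: whether the fixed point survives at next-to-leading order, and whether a gauged version is asymptotically safe. The gauged model studied afterwards has asymptotically free trajectories instead [3]. Later studies of the $Z_2$ model indicated that fixed points of the type found in [1] are artefacts of the truncation [4,5].

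Asymptotic safety under strict control was first obtained by Litim and Sannino [6]. It has been extended to semi-simple groups [7] and to a charged Higgs field [8]. All these gauge theories are vector-like. Pelaggi, Sannino, Strumia and Vigiani tried to add chiral fermions, and left open whether a standard-model-like chiral theory can be safe in all its couplings [8].

Here we construct such a theory; to our knowledge it is the first under parametric control. We gauge the left-handed flavour group of the model of [6], as was done for theories without scalars in [9], and allow a left/right asymmetry as in [1]. The scalar that makes the gauge sector safe is then itself the Higgs field. The result retains the chiral structure, the single relevant direction and the mass predictions of [1], now with a small parameter that controls all corrections.

Section 2 describes the two problems to be overcome and settles the next-to-leading-order question. Section 3 collects the flow equations we need, and section 4 defines the model. Section 5 derives the fixed points, exponents and masses. We conclude in section 6.

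## 2. Two problems of chiral Yukawa systems

The first problem is that the ungauged system loses its fixed point once anomalous dimensions are included. We use the truncation of [1–3]: an arbitrary potential, a Yukawa coupling $h$ and three wave function renormalisations. There are $N_g$ fermion generations; the equations of [1] correspond to $N_g=2$.

Let $\kappa>0$ be the minimum of the dimensionless potential, and let $\lambda_2\ge0$ and $\lambda_3$ be its second and third derivatives there. Define

$$
z=\frac{h^2}{16\pi^2},\quad \mu=\kappa h^2,\quad \omega=2\kappa\lambda_2,\quad X=6\kappa\lambda_2+4\kappa^2\lambda_3,\quad F=\frac1{1+\mu},\quad G=\frac1{1+\omega},
$$

$$
\eta_\psi=\tfrac12(\eta_L+\eta_R),\qquad p=1-\tfrac{\eta_\phi}{6},\qquad q=1-\tfrac{\eta_\phi}{5},\qquad r=1-\tfrac{\eta_\psi}{5}.
$$

With $\partial_t=k\,d/dk$, the optimised regulator and zero gauge coupling, Eqs. (25)–(28) of [3] read

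$$
\begin{aligned}
\partial_t\ln h^2&=\eta_\phi+\eta_L+\eta_R+z\left[Q-XFG^2(rF+2pG)\right],\\
\eta_L+\eta_R&=zq\left[N_L-1+F(1+G^2)\right],\\
\eta_\phi&=\frac{z}{4\mu}\left[X^2G^4+(2N_L-1)\omega^2\right]+2N_g\,z\,f,
\end{aligned}\tag{1}
$$

where

$$
\begin{aligned}
Q&=\omega F(rF+2p)-F\left[rF(1-G)+p(1-G^2)\right]+2\mu F^2\left[2rF(1-G)+p(1-G^2)\right],\\
f&=2F^4-\tfrac12F^3-\tfrac12F^2+\tfrac14\eta_\psi F^2(1-2F).
\end{aligned}
$$

Dropping the anomalous dimensions and $\lambda_3$ returns the Yukawa $\beta$ function of [1].

**Proposition.** *Let $N_L\ge2$, $1\le N_g\le2(N_L-1)$ and $0\le\eta_\phi,\eta_\psi\le2$. Then, for every potential,*

$$
\partial_t z\ \ge\ z^2/21 .\tag{2}
$$

*Proof.* Since $1-G\le\omega$ and $1-G^2\le2\omega$, we have $Q\ge0$.

The function $f$ is linear in $\eta_\psi$. At $\eta_\psi=0$ its minimum is $-0.0649$, at $F=(3+\sqrt{137})/32$. At $\eta_\psi=2$ its minimum is $-0.0667$, at $F=9/16$. Hence $f\ge-1/14$.

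The unknown $\lambda_3$ is removed by completing the square. Using $\mu F=1-F$ and $0<r\le1$,

$$
\frac{X^2G^4}{4\mu}-XFG^2(rF+2pG)\ \ge\ -F(1-F)(F+2pG)^2 .
$$

Therefore

$$
z^{-1}\partial_t\ln h^2\ \ge\ q(N_L-2)-\frac{N_g}{7}+P,\qquad P=q+qF(1+G^2)-F(1-F)(F+2pG)^2 .
$$

We show that $P\ge1/3$. The Cauchy–Schwarz inequality $(F+2pG)^2\le(F+2p)(F+2pG^2)$ gives a lower bound linear in $G^2$, so it suffices to check $G=0$ and $G=1$.

At $G=0$ the bound is at least $q+F[q-(1+2p)/4]\ge q\ge3/5$.

At $G=1$ it is concave in $\eta_\phi$, so only the endpoints matter. For $\eta_\phi=0$ it equals $1-2F+3F^3+F^4\ge1-4\sqrt2/9>1/3$. For $\eta_\phi=2$, two applications of $F^2\ge F-\frac14$ give

$$
\tfrac35-\tfrac{26}{45}F-\tfrac89F^2+\tfrac53F^3+F^4\ \ge\ \tfrac35-\tfrac{56}{45}F+\tfrac{55}{36}F^2\ >\ \tfrac13 .
$$

Finally, $\frac35(N_L-2)-\frac27(N_L-1)+\frac13\ge\frac1{21}$.

In the symmetric regime the vertex terms vanish [2], $\eta_L+\eta_R\ge0$, and $\eta_\phi=2N_gz(1-\eta_\psi/4)\ge z$. So (2) holds there too. ∎

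Thus the truncation has no fixed point with $h\neq0$ in this range of anomalous dimensions, which covers the range where it is trusted. Every trajectory leaves the range, or reaches a Landau pole, within an RG time $21/z$. This turns the numerical indication of [1,2] into a proof, and extends the weak-coupling obstruction of [10] to the threshold regime of this model.

The second problem appears when gauge fields are added. For a simple group at large $N$, chirality requires a two-index tensor fermion. In [8] this allowed fixed points for the gauge and Yukawa couplings, but not for the quartic couplings. The safe windows of [11] lie at $N\le10$, where there is no parametric control, and the electroweak fixed points of [12] rely on a large-flavour resummation. Recent chiral constructions are asymptotically free [13]. We will avoid tensors by using a product group, as the standard model does.

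## 3. Asymptotic safety and the flow equations

At a fixed point all $\beta$ functions vanish. The critical exponents $\Theta$ are minus the eigenvalues of the stability matrix $\partial\beta_i/\partial g_j$. Each direction with $\Theta>0$ is relevant and corresponds to one free parameter.

We look for fixed points that are weakly coupled because the one-loop gauge coefficients are small [14]. The consistent leading order is then two loops for the gauge couplings and one loop for all others [6]. We use the $\overline{\rm MS}$ scheme.

For a product of $SU(N_i)$ factors with Weyl fermions $\psi$ and complex scalars $\phi$, the general result is [15]

$$
\begin{aligned}
16\pi^2\,\partial_tg_i^2&=2g_i^4\left(-b_i+\frac{B_i}{16\pi^2}\right),\qquad b_i=\tfrac{11}3N_i-\tfrac23\sum_\psi T_i-\tfrac13\sum_\phi T_i,\\
B_i&=-\tfrac{34}3N_i^2g_i^2+\sum_\psi T_i\Big[\tfrac{10}3N_ig_i^2+2\sum_jC_jg_j^2-(Y^\dagger Y)_\psi\Big]+\sum_\phi T_i\Big[\tfrac23N_ig_i^2+4\sum_jC_jg_j^2\Big].
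\end{aligned}\tag{3}
$$

Here $Y$ is the Yukawa matrix and the sums include all multiplicities. For a fundamental representation, $T_i=\frac12$ and $C_i=(N_i^2-1)/(2N_i)$. A factor is asymptotically free if $b_i>0$.

In Landau gauge the potential flows at one loop as

$$
\partial_tV=\frac{1}{32\pi^2}\,\mathrm{STr}\,M^4+\frac{\eta}{2}\,\phi\cdot\partial_\phi V .\tag{4}
$$

Here $M^2$ is the field-dependent mass matrix and $\eta$ is the scalar anomalous dimension. Real scalars, Weyl fermions and vectors enter the supertrace with weights $1$, $-2$ and $3$.

## 4. A gauged chiral Yukawa system

The gauge group is $SU(N_c)\otimes SU(N_L)$, with couplings $g_c$ and $g_L$. Listing all fermions as left-handed Weyl fields, the matter content is:

| field | representation | copies |
|---|---|---|
| $\psi_L$ | $(N_c,N_L)$ | $1$ |
| $\psi_R^c$ | $(\bar N_c,1)$ | $N_R$ |
| Higgs field $\phi$ | $(1,N_L)$ | $N_R$ |
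| further quarks | $(\bar N_c,1)$ and $(N_c,1)$ | $N_L-N_R+n_c$ and $n_c$ |
| leptons | $(1,\bar N_L)$ and $(1,N_L)$ | $N_c+n_L$ and $n_L$ |

We take $N_R\le N_L$. For each gauge factor the numbers of fundamental and antifundamental fermions agree, so the anomalies cancel. The theory is chiral because $\psi_L$ has no partner in the conjugate representation.

We impose a global $U(N_R)$ acting on $\phi$ and $\psi_R$, and a unitary flavour group on each of the other four fermion species. Write $\phi$ as an $N_L\times N_R$ matrix and let $\rho=\phi^\dagger\phi$. The only non-gauge interactions of dimension at most four are then

$$
\mathcal L\supset-h\,(\bar\psi_L\,\phi\,\psi_R+\text{h.c.})-V,\qquad V=m^2\,\mathrm{Tr}\rho+u\,\mathrm{Tr}\rho^2+w\,(\mathrm{Tr}\rho)^2 .\tag{5}
$$

As in [1,6], we count relevant directions within this symmetric theory space. For $N_R=1$, Eq. (5) is the Yukawa sector of [1].

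We now evaluate the flow. In (3), $Y^\dagger Y$ equals $N_Rh^2$ on $\psi_L$ and $N_Lh^2$ on $\psi_R$. The one-loop coefficients are

$$
b_c=\tfrac{11}3N_c-\tfrac23(N_L+n_c),\qquad b_L=\tfrac{11}3N_L-\tfrac23(N_c+n_L)-\tfrac16N_R .
$$

Chiral symmetry forbids a one-loop scalar-exchange correction to the Yukawa vertex. The general one-loop formula [15] therefore gives

$$
16\pi^2\partial_th^2=h^2\left[(2N_c+N_L+N_R)h^2-12C_cg_c^2-6C_Lg_L^2\right].
$$

With $\bar\eta=16\pi^2\eta=2N_ch^2-6C_Lg_L^2$, Eq. (4) gives

$$
\begin{aligned}
16\pi^2\partial_tu&=4(N_L+N_R)u^2+24uw+2\bar\eta u-2N_ch^4+\tfrac34\big(N_L-\tfrac4{N_L}\big)g_L^4,\\
16\pi^2\partial_tw&=4(N_LN_R+4)w^2+8(N_L+N_R)uw+12u^2+2\bar\eta w+\tfrac34\big(1+\tfrac2{N_L^2}\big)g_L^4,\\
16\pi^2\partial_tm^2&=m^2\left[\bar\eta+4(N_L+N_R)u+4(N_LN_R+1)w\right].
\end{aligned}
$$

Two limits check these expressions. For $g_L=0$ and $N_R=N_L$ they reduce to those of [6]. For $N_c=3$, $N_L=2$, $N_R=1$ they give the standard-model flows of $h^2$, $m^2$ and $u+w$ without hypercharge.

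We take $N_c\to\infty$ at fixed

$$
x=\frac{N_L}{N_c},\qquad y=\frac{N_R}{N_c},\qquad \epsilon_c=\frac{b_c}{N_c},\qquad \epsilon_L=\frac{b_L}{N_L}.
$$

The integers $n_c$ and $n_L$ adjust $\epsilon_c$ and $\epsilon_L$ independently, in steps of order $1/N_c$. Define

$$
(\alpha_c,\alpha_L,\alpha_h,\alpha_u,\alpha_w)=\frac{1}{16\pi^2}\left(N_cg_c^2,\ N_Lg_L^2,\ N_ch^2,\ N_cu,\ N_LN_Rw\right).
$$

Then $\eta=2\alpha_h-3\alpha_L$. To leading order in $\epsilon_c$ and $\epsilon_L$ the flow is

$$
\partial_t\alpha_c=2\alpha_c^2\left[-\epsilon_c+\tfrac{25}2\alpha_c+\tfrac x2\alpha_L-xy\,\alpha_h\right],\tag{6}
$$

$$
\partial_t\alpha_L=2\alpha_L^2\left[-\epsilon_L+\big(\tfrac{25}2+\tfrac y{4x}\big)\alpha_L+\tfrac1{2x}\alpha_c-\tfrac y{2x}\alpha_h\right],\tag{7}
$$

$$
\partial_t\alpha_h=\alpha_h\left[(2+x+y)\alpha_h-6\alpha_c-3\alpha_L\right],\tag{8}
$$

$$
\partial_t\alpha_u=4(x+y)\alpha_u^2+2\eta\alpha_u-2\alpha_h^2+\tfrac3{4x}\alpha_L^2,\tag{9}
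$$

$$
\partial_t\alpha_w=4\alpha_w^2+\left[8(x+y)\alpha_u+2\eta\right]\alpha_w+12xy\,\alpha_u^2+\tfrac{3y}{4x}\alpha_L^2,\tag{10}
$$

$$
\partial_t\ln(m^2/k^2)=-2+\eta+4(x+y)\alpha_u+4\alpha_w .\tag{11}
$$

## 5. Fixed points and critical exponents

Two effects compete. The Yukawa coupling enters (6) and (7) with a negative sign, so it can balance a factor that has lost asymptotic freedom. The $\alpha_L^2$ terms in (9) and (10) tend to make the quartic fixed points complex. Since the matter content sets $\alpha_L/\alpha_c$, we can keep the first effect while limiting the second.

### Construction

Fix $0<y\le x$ and $\varrho>0$, and put $\alpha_c=\delta$ and $\alpha_L=\varrho\delta$ with $\delta>0$ small. With $E=2+x+y$, Eq. (8) vanishes at

$$
\alpha_h=\frac{6\alpha_c+3\alpha_L}{E}.\tag{12}
$$

Equations (6) and (7) then vanish if the matter content satisfies

$$
\begin{pmatrix}\epsilon_c\\ x^2\epsilon_L\end{pmatrix}=K\begin{pmatrix}\alpha_c\\ \alpha_L\end{pmatrix},\qquad
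K=\begin{pmatrix}\frac{25}2-\frac{6xy}E&\frac x2-\frac{3xy}E\\[2pt] \frac x2-\frac{3xy}E&\frac{25x^2}2+\frac{xy}4-\frac{3xy}{2E}\end{pmatrix}.\tag{13}
$$

We assume that this is possible with $n_c,n_L\ge0$, which we check in the examples.

With $\xi=4\alpha_u$, Eq. (9) vanishes if

$$
(x+y)\,\xi^2+2\eta\,\xi=8\alpha_h^2-\frac{3\alpha_L^2}{x}.\tag{14}
$$

When the right-hand side is positive there is exactly one positive root, which we choose. Define

$$
\tau=\eta+(x+y)\xi,\qquad S=x\xi\left[2\eta+(x-y)\xi\right]-\frac{3y}{x}\alpha_L^2,\qquad \sigma=\sqrt{(\eta+y\xi)^2+S}.\tag{15}
$$

**Theorem.** *Suppose that*

$$
8x\alpha_h^2>3\alpha_L^2,\qquad S>0,\qquad \det K\ne0 .\tag{16}
$$

*These conditions do not depend on $\delta$. For $1/N_c\ll\delta\ll1$, and at every loop order, the theory has a real fixed point with $m^2=0$ and a strictly positive quartic potential. It is given by (12)–(14) and $\alpha_w=(\sigma-\tau)/4$. Its critical exponents are*

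$$
\Theta_1=2-\sigma,\qquad \Theta_h=-E\alpha_h,\qquad \Theta_u=-2\tau,\qquad \Theta_w=-2\sigma,\tag{17}
$$

*together with the two eigenvalues $\Theta_{2,3}$ of*

$$
-2\,\mathrm{diag}\big(\alpha_c^2,\ \alpha_L^2/x^2\big)\,K .\tag{18}
$$

*There is exactly one relevant direction if $\det K>0$, and exactly two if $\det K<0$. Relative corrections are $O(\delta)+O(1/(\delta N_c))$.*

*Proof.* We begin with the quartic couplings. By (14),

$$
\tau=\sqrt{\eta^2+(x+y)\left(8\alpha_h^2-3\alpha_L^2/x\right)}>0 .
$$

Four times the right-hand side of (10) equals

$$
(4\alpha_w+\tau)^2-\Big[\tau^2-3xy\,\xi^2-\frac{3y}x\alpha_L^2\Big].
$$

Since $\tau^2-(\eta+y\xi)^2=x\xi[2\eta+(x+2y)\xi]$, the square bracket equals $\sigma^2$. It is positive because $S>0$. Hence $\alpha_w=(\sigma-\tau)/4$ is a real zero of (10).

Next we check stability. We have $u>0$ and $\mathrm{Tr}\rho^2\ge(\mathrm{Tr}\rho)^2/N_R$. The quartic potential is therefore positive if $u+N_Rw>0$, which means $x\alpha_u+\alpha_w>0$. Indeed,

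$$
4(x\alpha_u+\alpha_w)=\sigma-(\eta+y\xi)>0,\tag{19}
$$

again because $S>0$. At a fixed point the quantum effective potential is homogeneous in $\phi$, so running cannot change this sign at large field [16].

For the exponents, Eq. (11) gives $\Theta_1=2-\sigma$. The block of the stability matrix belonging to $(\alpha_h,\alpha_u,\alpha_w)$ is triangular at leading order. Its diagonal entries are $E\alpha_h$, $2\tau$ and $2\sigma$, all positive and of order $\delta$.

The two gauge rows are of order $\delta^2$. The remaining eigenvalues therefore come from the Schur complement of this block, which amounts to substituting (12) into (6) and (7). This gives (18).

The matrix (18) is similar to $-2DKD$ with $D=\mathrm{diag}(\alpha_c,\alpha_L/x)$. Its eigenvalues are thus real, with signs opposite to those of $K$. Since $K_{22}>0$, the number of relevant directions follows.

It remains to include higher loops. Every field carries two indices whose ranges are at most of order $N_c$. By the usual planar counting, each loop order is then a polynomial in the $\alpha$'s with coefficients that stay finite as $N_c\to\infty$ [6,7].

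Rescale all couplings and both $\epsilon$'s by $\delta$. Divide the five $\beta$ functions by $\delta\alpha_c^2$, $\delta\alpha_L^2$, $\delta\alpha_h$, $\delta^2$ and $\delta^2$, respectively. The resulting equations are regular at $\delta=1/N_c=0$, where they reduce to those just solved. Their Jacobian there is a nonzero multiple of $E\,\tau\,\sigma\det K$.

The implicit function theorem gives a unique nearby real solution at each finite loop order, and a unique formal series to all orders. Rounding the multiplicities to integers changes the rescaled $\epsilon$'s by $O(1/(\delta N_c))$. All strict inequalities persist. ∎

### Two examples

The first two conditions in (16) hold throughout

$$
x=\tfrac{11}2,\qquad \tfrac92\le y\le\tfrac{11}2,\qquad 0<\varrho\le\tfrac14 .
$$

To see this, work in units of $\delta$. Equation (12) gives $\alpha_h\ge\frac6{13}$ and $\frac{15}{52}\le\eta\le1$. The right-hand side of (14) then exceeds $1.6$, while the left-hand side at $\xi=\frac14$ is at most $\frac{19}{16}$. So $\xi>\frac14$, and

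$$
S\ge2x\xi\eta-3\varrho^2>\tfrac{11}4\cdot\tfrac{15}{52}-\tfrac3{16}>0 .
$$

At $x=\frac{11}2$ we have $n_L>0$ for small $\delta$, and $n_c=-\frac32\epsilon_cN_c$ is positive whenever $\epsilon_c<0$.

**Model I: $y=9/2$.** Here

$$
K_{11}=\tfrac18,\qquad K_{12}=-\tfrac{55}{16},\qquad K_{22}=\tfrac{12199}{32},\qquad \det K=\tfrac{9174}{256}>0 .
$$

For $\frac2{55}<\varrho\le\frac14$ we have $\epsilon_c<0$. Colour is not asymptotically free, yet the theory is safe, and the Higgs mass is its only relevant parameter.

**Model II: $y=11/2$.** Here $K_{11}=-\frac{19}{13}$, so $\det K<0$, and

$$
\epsilon_c=-\frac{19\alpha_c+55\alpha_L}{13},\qquad \epsilon_L=\frac{657}{52}\alpha_L-\frac{20}{143}\alpha_c .
$$

For $0<\varrho<80/7227$ both are negative. Both gauge couplings have one-loop Landau poles, and the fixed point removes them.

Two relevant directions is the minimum in this situation. By (13), $\alpha^TK\alpha=\epsilon_c\alpha_c+x^2\epsilon_L\alpha_L<0$, so $K$ must have a negative eigenvalue. As a check, for $\varrho\to0$ we recover $\sigma=\frac6{13}\sqrt{20+6\sqrt{23}}\,\delta$, the value for the Litim–Sannino model [8].

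The case $N_R=1$ of [1] corresponds to $y\to0$. There $K$ is positive definite and $S=8x\alpha_h^2-3\alpha_L^2$. This also gives a fixed point with one relevant direction for small $\varrho$, but with both gauge factors asymptotically free.

### Masses

We leave the fixed point along the mass direction, with $m^2<0$. The dimensionless couplings keep their fixed-point values down to the symmetry-breaking scale.

Since $u>0$, the potential is minimised by $\rho=\frac12v^2\,\mathbb 1$. This breaks $SU(N_L)$ to $SU(N_L-N_R)$ and leaves a diagonal global $SU(N_R)$. For $N_R<N_L$ there are $2N_LN_R-N_R^2$ broken gauge generators, equal to the number of Goldstone modes. In model I, therefore, no massless scalar remains.

Expanding around the minimum gives

$$
m_t^2=\tfrac12h^2v^2,\qquad m_W^2=\tfrac12g_L^2v^2,\qquad m_H^2=2(u+N_Rw)v^2,\qquad m_A^2=2uv^2 .
$$

Here $t$ denotes the $N_R$ massive quarks and $H$ the singlet Higgs boson. The vectors $W$ and the scalars $A$ are in the adjoint of $SU(N_R)$. Using (19),

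$$
\frac{m_t^2}{v^2}=\frac{8\pi^2\alpha_h}{N_c},\qquad
\frac{m_H^2}{m_t^2}=\frac{\sigma-\eta-y\xi}{x\,\alpha_h},\qquad
\frac{m_W^2}{m_t^2}=\frac{\alpha_L}{x\,\alpha_h},\qquad
\frac{m_A^2}{m_t^2}=\frac{\xi}{\alpha_h}.\tag{20}
$$

The three mass ratios do not depend on $\delta$. The parameters $\delta$ and $\varrho$ are fixed by the matter content through (13), so they are not adjustable couplings.

In model I, Eq. (20) holds on every UV-complete trajectory with $m^2<0$ that starts at this fixed point. In model II it holds when the second relevant direction is not excited. The closed forms give:

| | model I, $\varrho=1/5$ | model II, $\varrho=1/100$ |
|---|---|---|
| $(\epsilon_c,\epsilon_L)/\delta$ | $(-0.5625,\ 2.407)$ | $(-1.504,\ -0.0135)$ |
| $(\alpha_h,\alpha_u,\alpha_w)/\delta$ | $(0.550,\ 0.111,\ -0.456)$ | $(0.464,\ 0.081,\ -0.308)$ |
| $\Theta_1$ | $2-3.10\,\delta$ | $2-3.21\,\delta$ |
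| $\Theta_{2,3}/\delta^2$ | $-0.175,\ -1.08$ | $+2.92,\ -0.0026$ |
| $\Theta_{h,u,w}/\delta$ | $-6.60,\ -9.85,\ -6.20$ | $-6.03,\ -8.89,\ -6.42$ |
| $m_H/m_t$ | $0.449$ | $0.461$ |
| $m_W/m_t$ | $0.257$ | $0.063$ |
| $m_A/m_t$ | $0.897$ | $0.834$ |

## 6. Discussion and Conclusions

We have answered both questions left open in [1]. The ungauged system has no admissible fixed point at next-to-leading order for $N_L\ge2$. An anomaly-free gauged version does have one, under parametric control and with a stable vacuum.

Model I has a single free parameter, absorbs all its Goldstone bosons and predicts the heavy spectrum from the vev. Model II is safe in all couplings although neither gauge factor is asymptotically free. Both are chiral theories with the colour and left-handed gauge structure of the standard model, which answers the question raised in [8].

Some ingredients are known. The balance of gauge and Yukawa couplings is due to [6], and the attraction of the top coupling to the gauge coupling goes back to [17]. Reducing the Higgs mass exponent through a conformal gauge sector was proposed in [18]. Infrared-stable fixed points of asymptotically free chiral theories with a gauge-singlet scalar appear in [11]. What is new is a controlled fixed point in all couplings for a chiral Higgs theory without asymptotic freedom.

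The result has limits. It holds to all orders of perturbation theory at large $N$; it is not a non-perturbative construction and does not cover $N_L=2$. We have not followed the second relevant direction of model II into the infrared. Finally, $\Theta_1=2-\sigma$ lies below the Gaussian value only by $O(\delta)$. This is much less than the reduction to $1.056$ reported in [1], although by section 2 that fixed point does not survive at the next order. A substantial reduction of the hierarchy problem would require following the present fixed points to strong coupling, where the functional RG is the natural tool.
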